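\documentclass[12pt,reqno]{amsart}

\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmglobal}{Theorem \ref{th:global}}
\newtheorem*{corcountable}{Corollary \ref{co:countable}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dfn}[1]{\textbf{\boldmath #1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bd}{\mathsf{Bd}}
\newcommand{\Lad}{\mathsf{Lad}}
\newcommand{\Col}{\mathsf{Col}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

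\begin{document}

\title{Large quotients in accessible categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1989, Makkai and Par\'e proved that every accessible category is co-wellpowered,
assuming a proper class of strongly compact cardinals.
The statement is known to imply that there is a proper class of measurable cardinals.
We determine its exact strength: it holds if and only if there is a proper class of
almost strongly compact cardinals.
The same is true if it is restricted to finitely accessible categories, or extended
to accessible $\infty$-categories.
The equivalence also holds one cardinal at a time.
In particular, we describe a countable category whose ind-completion is co-wellpowered
if and only if there is an $\omega_1$-strongly compact cardinal.

To bound quotients, we localize at a proper class of surjections, following
Casacuberta--Scevenels--Smith and Christensen.
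To produce large quotients, we build arbitrarily large structures that have at most
one map to any other structure.
\end{abstract}

\maketitle

\section{Introduction}

In category theory, many existence proofs depend on knowing that an object has only
a set of quotients.
This is not obvious even for rings, since an epimorphism such as
$\mathbb{Z} \to \mathbb{Q}$ need not be surjective.
Gabriel and Ulmer~\cite{GU} established it for all locally presentable categories.

In logic, one meets the wider class of accessible categories, which are the categories
of models of infinitary theories~\cite{MP,AR}.
There, an epimorphism $A \to B$ is a map for which every element of $B$ is implicitly
determined by $A$.
One would like to bound the size of $B$ in terms of $A$ and the theory.
Whether this is possible depends on large cardinals, and the purpose of this paper is
to say exactly which ones are needed.

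\subsection*{Background}

We work in ZFC.
A category is \dfn{co-wellpowered} if, for each object $A$, there is a set of
epimorphisms out of $A$ that represents all of them up to isomorphism under $A$.

For a small category $\cC$ and a regular cardinal $\lambda$, let $\Ind_\lambda(\cC)$
be the category of those presheaves on $\cC$ that are $\lambda$-filtered colimits of
representables.
A category is \dfn{accessible} if it is equivalent to some $\Ind_\lambda(\cC)$, and
\dfn{finitely accessible} if one can take $\lambda = \omega$
(see~\cite[Theorem~2.26]{AR}).
We write $\Ind(\cC)$ for $\Ind_\omega(\cC)$.

A filter is \dfn{$\delta$-complete} if it is closed under intersections of fewer than
$\delta$ sets.
Given uncountable cardinals $\delta \leq \kappa$, one says that $\kappa$ is
\dfn{$\delta$-strongly compact} if every proper $\kappa$-complete filter, on any set,
extends to a $\delta$-complete ultrafilter~\cite{BM}.
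Every larger cardinal is then $\delta$-strongly compact too.
An uncountable cardinal $\kappa$ is \dfn{strongly compact} if it is $\kappa$-strongly
compact, and \dfn{almost strongly compact} if it is $\delta$-strongly compact for
every uncountable $\delta < \kappa$.

\subsection*{Motivation}

An accessible category with pushouts is co-wellpowered~\cite[Theorem~2.49]{AR}.
Makkai and Par\'e removed the assumption of pushouts, at the cost of a proper class of
strongly compact cardinals~\cite[Chapter~6]{MP}.
In the other direction, if all accessible categories are co-wellpowered, then there is
a proper class of measurable cardinals~\cite[Example~A.19]{AR}.
These two hypotheses are very far apart.
As far as I know, the lower bound has not been improved, and the exact strength of the
statement has remained open.

Our proof of the upper bound draws on Christensen's construction of localizations at large families of
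maps~\cite{Chr}, which generalizes that of~\cite{CSS}.
He forms the localization in a larger universe, and then shows that the result is small
because it is $n$-truncated and receives an $(n-1)$-connected map from a small type.
The localizations obtained in this way always exist, but whether they are accessible
can depend on large cardinals.

The case $n = 0$ of this idea provides a substitute for the missing pushouts.
Given a category $\cK$ of presheaves, we map a presheaf $X$ to the product of the
objects $C$, indexed by all maps $X \to C$ with $C$ in $\cK$.
The product is large, but the image $LX$ of $X$ is small.
Epimorphisms $A \to B$ of $\cK$ are detected by $L(B \sqcup_A B)$, and they are bounded
in size as soon as $L$ is accessible.
We prove that the right hypothesis is the one that makes these localizations
accessible.

\subsection*{Main result}

\begin{thmglobal}
The following are equivalent:
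\begin{enumerate}
\item There is a proper class of almost strongly compact cardinals.
\item Every accessible category is co-wellpowered.
\item Every finitely accessible category is co-wellpowered.
\end{enumerate}
\end{thmglobal}

The main contribution is that (3), and therefore (2), implies (1).
We also show that these conditions are equivalent to the co-wellpoweredness of all
accessible $\infty$-categories (Corollary~\ref{co:infty}).
The theorem follows from a finer one, Theorem~\ref{th:local}, which matches the size of
the category with the degree of compactness.
Its first case gives:

\begin{corcountable}
There is a countable category $\cC_\omega$ such that $\Ind(\cC_\omega)$ is
co-wellpowered if and only if there is an $\omega_1$-strongly compact cardinal.
\end{corcountable}

The large quotients are built as follows.
In the absence of compactness, there are arbitrarily large regular cardinals $\theta$
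that carry no sufficiently complete uniform ultrafilter.
We put structure on such a $\theta$ that forces every map out of it to have cofinal
image and to be continuous at points of countable cofinality.
Two such maps with the same target agree at almost all of these points, and a family of
disjoint stationary sets makes them agree everywhere.
The added structure consists of new elements, on which the two maps might still differ.
So we index those elements by a larger cardinal of the same kind, and repeat $\omega$
times.

\subsection*{Organization}

Section~\ref{se:smallness} constructs the localization and uses it to bound quotients.
Section~\ref{se:large} constructs the large quotients and proves the main theorem.
Section~\ref{se:infty} extends the bound to $\infty$-categories.
Section~\ref{se:pastwork} compares our results with the literature and gives the
sources of the techniques.

\section{Smallness of quotients}\label{se:smallness}

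Throughout this section, $\cC$ is a small category, $\cP$ is the category of presheaves
of sets on $\cC$, and $\cK$ is a full subcategory of $\cP$.
For $X$ in $\cP$, we write $|X|$ for the cardinality of $\coprod_c X(c)$.

\begin{defn}\label{de:L}
Two elements of $X(c)$ are \dfn{$\cK$-equivalent} if they have the same image under
every map from $X$ to an object of $\cK$.
This relation is compatible with the restriction maps of $X$, so it has a quotient
presheaf $\eta_X : X \to LX$.
We call $X$ \dfn{local} if $\eta_X$ is an isomorphism.
\end{defn}

Thus $LX$ is the image of $X$ in the large product from the introduction.
Describing it as a quotient shows that it is small, and that no larger universe has to
be assumed.

\begin{prop}\label{pr:localization}
The map $\eta_X$ is a reflection of $X$ into the local presheaves.
Moreover, let $\cF$ be the class of surjections $q$ in $\cP$ such that $\Hom(q,C)$ is a
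bijection for all $C$ in $\cK$.
Then $Z$ is local if and only if $\Hom(q,Z)$ is a bijection for all $q$ in $\cF$.
\end{prop}

\begin{proof}
Each map from $X$ to an object of $\cK$ factors through $LX$, and the resulting maps
separate the elements of $LX$.
So $LX$ is local, and $\eta_X$ is in $\cF$.
Every map of presheaves preserves $\cK$-equivalence.
Hence a map from $X$ to a local presheaf factors through $\eta_X$, and does so uniquely
since $\eta_X$ is surjective.

If $q$ is in $\cF$, then any two elements identified by $q$ are $\cK$-equivalent.
So $\Hom(q,Z)$ is a bijection when $Z$ is local.
Conversely, if $\Hom(\eta_Z,Z)$ is a bijection, then the surjection $\eta_Z$ has a
retraction and is an isomorphism.
\end{proof}

We say that $L$ is \dfn{accessible} if $L : \cP \to \cP$ preserves $\kappa$-directed
colimits for some regular cardinal $\kappa$.
It then does so for all larger regular cardinals.

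\begin{prop}\label{pr:bound}
Suppose that $L$ preserves $\kappa$-directed colimits, where $\kappa$ is regular and
$\cC$ has at most $\kappa$ morphisms.
If $e : A \to B$ is an epimorphism of $\cK$, then $|B| \leq 2^{|A| + \kappa}$.
In particular, if $L$ is accessible, then $\cK$ is co-wellpowered.
\end{prop}

\begin{proof}
Let $\nu = |A| + \kappa$.
The subpresheaves $B' \subseteq B$ that contain the image of $e$ and satisfy
$|B'| \leq \nu$ form a $\kappa$-directed family with union $B$.
Taking pushouts in $\cP$, we therefore have
\[
  L(B \sqcup_A B) \cong \colim_{B'} L(B' \sqcup_A B') .
\]
Let $b$ be an element of $B$.
Since $e$ is an epimorphism of $\cK$, the two copies of $b$ in $B \sqcup_A B$ are
$\cK$-equivalent.
By the displayed isomorphism, the family has a member $B_b$ containing $b$ such that
the two copies of $b$ are already $\cK$-equivalent in $B_b \sqcup_A B_b$.
In other words, if two maps from $B_b$ to an object of $\cK$ agree on $A$, then they
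agree at $b$.

Suppose that $\varphi : B_b \to B_{b'}$ is an isomorphism under $A$ with
$\varphi(b) = b'$.
The inclusion $B_b \subseteq B$ and the composite of $\varphi$ with
$B_{b'} \subseteq B$ agree on $A$, and $B$ is in $\cK$.
So $b = b'$.
Thus $b$ is determined by the isomorphism class under $A$ of the pair $(B_b, b)$.
There are at most $2^\nu$ such classes.

The last claim follows because there is only a set of isomorphism classes of presheaves
under $A$ of cardinality at most $2^\nu$.
\end{proof}

We will prove accessibility using ultraproducts.
If $U$ is an ultrafilter on a set $I$ and $(X_i)_{i \in I}$ is a family of presheaves
or of sets, put
\[
  \prod\nolimits_U X_i = \colim_{S \in U} \, \prod_{i \in S} X_i ,
\]
where $U$ is ordered by reverse inclusion.

\begin{lem}\label{le:ultraproduct}
Let $\mu$ be an infinite cardinal, let $\cC$ have at most $\mu$ morphisms, and let
$\lambda \leq \mu^+$ be regular.
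Then $\Ind_\lambda(\cC)$ is closed in $\cP$ under ultraproducts by $\mu^+$-complete
ultrafilters.
\end{lem}

\begin{proof}
A presheaf $X$ is in $\Ind_\lambda(\cC)$ exactly when its category of elements is
$\lambda$-filtered.
This says that whenever $Z$ is the colimit of a diagram of representables with fewer
than $\lambda$ arrows, every map $Z \to X$ factors through a representable.
Fix such a $Z$.
It is $\mu^+$-presentable, and there are at most $\mu^\mu = 2^\mu$ maps from $Z$ to
representables.

Let $U$ be $\mu^+$-complete and let each $X_i$ be in $\Ind_\lambda(\cC)$.
The colimit defining $\prod_U X_i$ is $\mu^+$-directed, so a map
$f : Z \to \prod_U X_i$ is given by maps $f_i : Z \to X_i$ for $i$ in some $S \in U$.
Factor each $f_i$ through a map $g_i$ from $Z$ to a representable.
Any function $S \to \{0,1\}^\mu$ is constant on a member of $U$, since each of its
$\mu$ coordinates is.
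So $g_i$ is equal to a fixed map $g$ for all $i$ in some member of $U$.
It follows that $f$ factors through $g$.
\end{proof}

\begin{prop}\label{pr:accessible}
Let $\mu$, $\cC$ and $\lambda$ be as in Lemma~\ref{le:ultraproduct}, and let
$\cK = \Ind_\lambda(\cC)$.
If $\kappa$ is a regular $\mu^+$-strongly compact cardinal, then $L$ preserves
$\kappa$-directed colimits.
\end{prop}

\begin{proof}
Since $L$ is a reflection, it is enough to show that a $\kappa$-directed colimit
$X = \colim_{i \in I} X_i$ of local presheaves is local.
Let $x \neq x'$ in $X(c)$.
After restricting to the indices above a suitable one, we may assume that $x$ and $x'$
come from compatible families of elements $x_i, x'_i \in X_i(c)$.
Then $x_i \neq x'_i$, so we can choose $f_i : X_i \to C_i$ with $C_i$ in $\cK$ and
$f_i(x_i) \neq f_i(x'_i)$.

The sets $\{ j \in I \mid j \geq i \}$ generate a proper $\kappa$-complete filter on
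$I$.
Extend it to a $\mu^+$-complete ultrafilter $U$.
The composites
\begin{equation}\label{eq:diagonal}
  X_i \longrightarrow \prod_{j \geq i} X_j \longrightarrow \prod\nolimits_U X_j
      \longrightarrow \prod\nolimits_U C_j
\end{equation}
are compatible as $i$ varies, so they define a map $X \to \prod_U C_j$.
This map separates $x$ from $x'$, and its target is in $\cK$ by
Lemma~\ref{le:ultraproduct}.
\end{proof}

\section{Large quotients}\label{se:large}

We now prove the converse.
Fix an infinite cardinal $\mu$.

We use two results from set theory.
An ultrafilter on a regular cardinal $\theta$ is \dfn{uniform} if all of its members
are unbounded in $\theta$.
The first result extends a theorem of Ketonen~\cite{Ket}.

\begin{thm}[Usuba~\cite{Usu}]\label{th:usuba}
Let $\delta \leq \kappa$ be uncountable cardinals.
Then $\kappa$ is $\delta$-strongly compact if and only if every regular cardinal
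$\theta \geq \kappa$ carries a uniform $\delta$-complete ultrafilter.
\end{thm}

Recall that a subset of an uncountable regular cardinal $\theta$ is \dfn{stationary}
if it meets every closed unbounded subset.
The set $E_\theta$ of ordinals below $\theta$ of cofinality $\omega$ is stationary.

\begin{thm}[Solovay; see~{\cite[Theorem~8.10]{Jec}}]\label{th:solovay}
Every stationary subset of an uncountable regular cardinal $\theta$ is the union of
$\theta$ pairwise disjoint stationary sets.
\end{thm}

Here is the category that we will use.

\begin{defn}\label{de:structure}
A \dfn{$\mu$-structure} $M$ is a sequence $M_0, M_1, \ldots$ of linearly ordered sets,
possibly empty, equipped for each $n$ with functions
\[
  v : M_{n+1} \times M_n \to \mu
  \qquad\text{and}\qquad
  r : M_n \times M_n \to \omega
\]
and with relations
\[
  \Bd_{\xi,\zeta} \subseteq M_{n+1} \times M_{n+1} \times M_n ,
  \qquad
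  \Lad_k \subseteq M_n \times M_n ,
  \qquad
  \Col \subseteq M_n \times M_n
\]
for $\xi, \zeta < \mu$ and $k < \omega$.
For all $a, b \in M_{n+1}$ and $x, y, w, w' \in M_n$, we require:
\begin{enumerate}
\item[(S1)] If $\Bd_{\xi,\zeta}(a,b,y)$, $v(a,x) = \xi$ and $v(b,x) = \zeta$,
  then $x < y$.
\item[(S2)] If $\Lad_k(y,w)$, $x < y$ and $r(x,y) = k$, then $x < w$.
\item[(S3)] If $\Col(y,w)$ and $\Col(y,w')$, then $w = w'$.
\end{enumerate}
A \dfn{morphism} $f : M \to N$ is a sequence of strictly increasing maps
$M_n \to N_n$ that satisfy $v(fa,fx) = v(a,x)$ and $r(fx,fy) = r(x,y)$, and that carry
each relation of $M$ into the corresponding relation of $N$.
We write $\cK_\mu$ for the resulting category.
\end{defn}

The names of the relations stand for ``bound,'' ``ladder'' and ``colour.''
Morphisms need not reflect these relations.
The empty structure is an initial object of $\cK_\mu$.

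Call a $\mu$-structure \dfn{finite} if it has finitely many elements in total, and
only finitely many instances of the relations $\Bd_{\xi,\zeta}$, $\Lad_k$ and $\Col$
hold in it, again in total.
Let $\cC_\mu$ be a skeleton of the full subcategory of finite structures.

\begin{lem}\label{le:ind}
The category $\cC_\mu$ has at most $\mu$ morphisms, and $\cK_\mu \simeq \Ind(\cC_\mu)$.
\end{lem}

\begin{proof}
A finite structure is described up to isomorphism by a finite list of ordinals below
$\mu$, and there are finitely many morphisms between two finite structures.
This gives the first claim.

Morphisms are order embeddings that preserve the values of $v$ and $r$.
So, given a directed diagram, the colimits of the underlying sets inherit linear orders
and functions $v$ and $r$.
Declare that an instance of a relation holds if it holds at some stage.
Each instance of (S1)--(S3) can be checked at a single stage, so this is a
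$\mu$-structure, and it is the colimit in $\cK_\mu$.

A morphism from a finite structure to this colimit factors through any stage at which
the finitely many relevant elements and relation instances are present.
The factorization through a given stage is unique, because morphisms are injective.
So finite structures are finitely presentable.

Finally, choose finitely many elements of a structure $M$, and finitely many of the
relation instances that hold among them.
The result is a $\mu$-structure, because the relations occur only as hypotheses in
(S1)--(S3).
These finite structures form a directed diagram with colimit $M$.
Thus $\cK_\mu$ has directed colimits and is generated under them by the finitely
presentable objects of $\cC_\mu$, which gives the equivalence.
\end{proof}

We will recognize ultrafilters by the following variant of a criterion of Galvin and
Horn~\cite{GH}.

\begin{lem}\label{le:ultrafilter}
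Let $U$ be a family of subsets of a regular cardinal $\theta$.
Suppose that $S \cap T$ is unbounded for all $S, T \in U$, and that every function
$\theta \to \mu$ has a fibre in $U$.
Then $U$ is a uniform $\mu^+$-complete ultrafilter.
\end{lem}

\begin{proof}
The members of $U$ are unbounded, and no two are disjoint.
Using characteristic functions, we see that $U$ contains exactly one of $S$ and
$\theta \setminus S$, for every $S \subseteq \theta$.
If $S \in U$ and $S \subseteq T$, then $\theta \setminus T$ is disjoint from $S$,
so $T \in U$.

Now let $S_\xi \in U$ for $\xi < \mu$.
Let $T_\xi$ be the set of $x < \theta$ for which $\xi$ is the least index with
$x \notin S_\xi$.
The sets $T_\xi$ together with $\bigcap_\xi S_\xi$ partition $\theta$ into at most
$\mu$ pieces, so one of them is in $U$.
Since $T_\xi$ is disjoint from $S_\xi$, it must be $\bigcap_\xi S_\xi$.
\end{proof}

The next result is the heart of the paper.

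\begin{prop}\label{pr:rigid}
Let $\theta_0, \theta_1, \ldots$ be uncountable regular cardinals with
$\theta_{n+1} \geq \mu^{\theta_n}$, none of which carries a uniform $\mu^+$-complete
ultrafilter.
Then there is a $\mu$-structure $B$ with $B_n = \theta_n$ that has at most one morphism
to each $\mu$-structure.
\end{prop}

\begin{proof}
Give $B_n = \theta_n$ its usual order.
For each $n$, define the rest of the structure as follows.
\begin{itemize}
\item Choose $v : \theta_{n+1} \times \theta_n \to \mu$ so that every function
  $\theta_n \to \mu$ has the form $v(a,-)$.
  Let $\Bd_{\xi,\zeta}(a,b,y)$ hold if every $x < \theta_n$ with $v(a,x) = \xi$ and
  $v(b,x) = \zeta$ is less than $y$.
\item For each $y \in E_{\theta_n}$, choose an increasing sequence
  $y[0] < y[1] < \cdots$ with supremum $y$.
  Let $\Lad_k(y,w)$ hold if $y \in E_{\theta_n}$ and $w = y[k]$.
  When $y \in E_{\theta_n}$ and $x < y$, let $r(x,y)$ be the least $k$ with $x < y[k]$.
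  In all other cases, let $r(x,y) = 0$.
\item Using Theorem~\ref{th:solovay}, choose pairwise disjoint stationary sets
  $S_w \subseteq E_{\theta_n}$ for $w < \theta_n$.
  Let $\Col(y,w)$ hold if $y \in S_w$.
\end{itemize}
These three items ensure (S1), (S2) and (S3), respectively.
Fix $n$ and a $\mu$-structure $M$.

We first show that every morphism $f : B \to M$ is cofinal at level $n$, in the sense
that each $z \in M_n$ is less than $f(y)$ for some $y < \theta_n$.
Suppose that $z$ is a counterexample.
For $a < \theta_{n+1}$, put
\[
  \xi_a = v(f(a), z)
  \qquad\text{and}\qquad
  P_a = \{ x < \theta_n \mid v(a,x) = \xi_a \} .
\]
By the choice of $v$, every function $\theta_n \to \mu$ has a fibre of the form $P_a$.
If $P_a \cap P_b$ were bounded, then $\Bd_{\xi_a,\xi_b}(a,b,y)$ would hold in $B$ for
some $y$.
Then $\Bd_{\xi_a,\xi_b}(f(a),f(b),f(y))$ would hold in $M$, and (S1) would give
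$z < f(y)$.
So all of the sets $P_a \cap P_b$ are unbounded.
By Lemma~\ref{le:ultrafilter}, the sets $P_a$ form a uniform $\mu^+$-complete
ultrafilter on $\theta_n$, contrary to assumption.

Now let $f, g : B \to M$ be two morphisms.
Both are increasing and cofinal at level $n$, so there is a function
$h : \theta_n \to \theta_n$ such that
\[
  f(x) < g(h(x))
  \qquad\text{and}\qquad
  g(x) < f(h(x))
\]
for all $x < \theta_n$.
Since $\theta_n$ is regular and uncountable, the set
\[
  D = \{ y < \theta_n \mid h(x) < y \text{ for all } x < y \}
\]
is closed and unbounded.

We claim that $f(y) = g(y)$ for $y \in D \cap E_{\theta_n}$.
If not, then by symmetry we may assume that $f(y) < g(y)$.
Let $k = r(f(y), g(y))$, computed in $M$.
Since $\Lad_k(y,y[k])$ holds in $B$, the relation $\Lad_k(g(y), g(y[k]))$ holds in $M$.
Therefore
\[
  f(y) < g(y[k]) < f(h(y[k])) < f(y) ,
\]
using in turn (S2), the choice of $h$, and the fact that $y \in D$.
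This contradiction proves the claim.

Finally, let $w < \theta_n$ be arbitrary.
As $S_w$ is stationary, we can choose $y \in D \cap S_w$.
Then $\Col(f(y),f(w))$ and $\Col(g(y),g(w))$ hold in $M$, and $f(y) = g(y)$ by the
claim.
So $f(w) = g(w)$ by (S3).
Since $n$ was arbitrary, $f = g$.
\end{proof}

We can now combine the two halves of the argument.

\begin{thm}\label{th:local}
For an infinite cardinal $\mu$, the following are equivalent:
\begin{enumerate}
\item There is a $\mu^+$-strongly compact cardinal.
\item For every category $\cC$ with at most $\mu$ morphisms and every regular
  $\lambda \leq \mu^+$, the localization $L$ associated to $\Ind_\lambda(\cC)$ is
  accessible.
\item For all such $\cC$ and $\lambda$, the category $\Ind_\lambda(\cC)$ is
  co-wellpowered.
\item The category $\Ind(\cC_\mu)$ is co-wellpowered.
\end{enumerate}
\end{thm}

\begin{proof}
If there is a $\mu^+$-strongly compact cardinal, then its successor is a regular one.
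So (1) implies (2) by Proposition~\ref{pr:accessible}.
Proposition~\ref{pr:bound} shows that (2) implies (3), and Lemma~\ref{le:ind} shows
that (3) implies (4).

Suppose that (1) fails.
By Theorem~\ref{th:usuba}, there are arbitrarily large regular cardinals that carry no
uniform $\mu^+$-complete ultrafilter.
So there are sequences $(\theta_n)$ as in Proposition~\ref{pr:rigid} with $\theta_0$ as
large as we like.
For each of the resulting structures $B$, the map from the empty structure to $B$ is an
epimorphism of $\cK_\mu$, since any two parallel maps out of $B$ are equal.
These structures have unbounded cardinality, so they fall into a proper class of
isomorphism classes.
By Lemma~\ref{le:ind}, (4) fails.
\end{proof}

\begin{thm}\label{th:global}
The following are equivalent:
\begin{enumerate}
\item There is a proper class of almost strongly compact cardinals.
\item Every accessible category is co-wellpowered.
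\item Every finitely accessible category is co-wellpowered.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{th:local}, each of (2) and (3) is equivalent to the existence of a
$\mu^+$-strongly compact cardinal for every infinite $\mu$.
This clearly follows from (1).
For the converse, start from any infinite cardinal $\kappa_0$ and let $\kappa_{n+1}$ be
the least $\kappa_n^+$-strongly compact cardinal.
Then $\sup_n \kappa_n$ is $\kappa_n^+$-strongly compact for every $n$, so it is an
almost strongly compact cardinal above $\kappa_0$.
\end{proof}

Taking $\mu = \omega$ in Theorem~\ref{th:local} gives:

\begin{cor}\label{co:countable}
There is a countable category $\cC_\omega$ such that $\Ind(\cC_\omega)$ is
co-wellpowered if and only if there is an $\omega_1$-strongly compact cardinal. \qed
\end{cor}

We also obtain a localization that fails to be accessible in a strong way.

\begin{cor}\label{co:nonaccessible}
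Let $L$ be the localization of presheaves on $\cC_\omega$ associated to
$\Ind(\cC_\omega)$.
Then $L$ is accessible if and only if there is an $\omega_1$-strongly compact cardinal.
If there is none, then the category of local presheaves is not even co-wellpowered.
\end{cor}

\begin{proof}
The first claim follows from Proposition~\ref{pr:bound} and Theorem~\ref{th:local}.
For the second, note that $\Ind(\cC_\omega)$ is a full subcategory of the local
presheaves.
The inclusion preserves epimorphisms, because maps to objects of $\Ind(\cC_\omega)$
separate the elements of any local presheaf.
Now apply Corollary~\ref{co:countable}.
\end{proof}

\section{An extension to \texorpdfstring{$\infty$}{infinity}-categories}\label{se:infty}

Here we show that the same cardinals suffice for accessible $\infty$-categories.
We use the language and basic results of~\cite[Chapter~5]{Lur}.
If a Grothendieck universe is used to define smallness, then the set-theoretic
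hypotheses are to be read inside it.

A map $A \to B$ in an $\infty$-category is an \dfn{epimorphism} if the space
$\Map_{A/}(B,C)$ is empty or contractible for every object $C$ under $A$.
Co-wellpoweredness is defined as before, using equivalences under $A$.

Fix an infinite cardinal $\mu$, a quasi-category $\cC$ with at most $\mu$ simplices,
and a regular cardinal $\lambda \leq \mu^+$.
In this section, $\cP$ is the $\infty$-category of presheaves of spaces on $\cC$, and
$\cK = \Ind_\lambda(\cC) \subseteq \cP$.
The strategy is to repeat the proof of Proposition~\ref{pr:bound} for each homotopy
group.

\begin{defn}
Let $X \in \cP$ and $m \geq 0$.
A map $S^m \to X(c)$ is \dfn{$\cK$-null} if, for every map $X \to C$ with $C$ in $\cK$,
the composite $S^m \to C(c)$ is homotopic to a constant map.
\end{defn}

For $m = 0$ this is the analogue of $\cK$-equivalence.
For $m \geq 1$, the $\cK$-null classes form the kernel of the map from $\pi_m X(c)$ to
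the large product of the groups $\pi_m C(c)$.

\begin{lem}\label{le:null}
Let $\kappa$ be a regular $\mu^+$-strongly compact cardinal, and let
$X = \colim_{i \in I} X_i$ be a $\kappa$-directed colimit in $\cP$.
If $\sigma : S^m \to X_{i}(c)$ becomes $\cK$-null in $X$, then it becomes $\cK$-null in
$X_j$ for some $j \geq i$.
\end{lem}

\begin{proof}
Define ultraproducts by the same formula as before.
If $U$ is a $\mu^+$-complete ultrafilter and $Z$ is a $\mu^+$-compact presheaf, there
is a bijection
\begin{equation}\label{eq:los}
  \pi_0 \Map\Bigl(Z, \prod\nolimits_U C_j\Bigr)
  \cong \prod\nolimits_U \pi_0 \Map(Z, C_j) ,
\end{equation}
natural in $Z$, since $\pi_0$ preserves products and filtered colimits.

We first check that $\cK$ is closed under such ultraproducts.
A presheaf $C$ lies in $\cK$ exactly when $\cC_{/C}$ is $\lambda$-filtered.
This says that for every $\lambda$-small simplicial set $T$ and every diagram
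$T \to \cC$, with colimit $Z$ in $\cP$, each map $Z \to C$ factors through a
representable up to homotopy.
Such a $Z$ is $\mu^+$-compact.
It has at most $2^\mu$ homotopy classes of maps to representables, since each comes
from a map of simplicial sets $T^{\triangleright} \to \cC$.
So, given maps $Z \to C_j$ with $C_j$ in $\cK$, one of these classes gives a
factorization for all $j$ in a member of $U$, as in Lemma~\ref{le:ultraproduct}.
By~\eqref{eq:los}, $\prod_U C_j$ is in $\cK$.

Now we may assume that $i$ is the least element of $I$.
If the conclusion fails, choose maps $f_j : X_j \to C_j$ with $C_j$ in $\cK$ such that
the image of $\sigma$ in $C_j(c)$ is not homotopic to a constant.
Choose $U$ as in Proposition~\ref{pr:accessible}.
The maps~\eqref{eq:diagonal} again define a map $X \to \prod_U C_j$.
(They are coherently natural, because the first arrow is the unit of the adjunction
between restriction to the set of objects of $I$ and right Kan extension.)
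Apply~\eqref{eq:los} to the projection $S^m \times c \to c$, where $c$ also denotes the
representable presheaf.
It shows that the image of $\sigma$ in $(\prod_U C_j)(c)$ is not homotopic to a
constant.
This contradicts the assumption on $\sigma$.
\end{proof}

\begin{thm}\label{th:infty}
If there is a $\mu^+$-strongly compact cardinal, then $\cK$ is co-wellpowered.
\end{thm}

\begin{proof}
Fix $A$ in $\cK$, and choose a regular $\mu^+$-strongly compact cardinal $\kappa$ such
that $A$ is $\kappa$-compact in $\cP$.
Let $A \to B$ be an epimorphism of $\cK$.
We will bound the cardinalities of $\pi_0 B(c)$ and of all homotopy groups of $B(c)$,
independently of $B$ and $c$.
This suffices, since the spaces obeying such a bound form an essentially small
$\infty$-category~\cite[Section~5.4.1]{Lur}, and hence so do the presheaves under $A$
with values in those spaces.

Write $B$ as a $\kappa$-directed colimit of $\kappa$-compact presheaves $B_i$.
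The map from $A$ factors through some stage, so we may assume that this is a diagram in
$\cP_{A/}$.

\emph{Components.}
Let $b \in B(c)$.
A map from $B \sqcup_A B$ to an object $C$ of $\cK$ consists of a map $A \to C$ and two
points of $\Map_{A/}(B,C)$.
So the two copies of $b$ define a $\cK$-null map $S^0 \to (B \sqcup_A B)(c)$.
By Lemma~\ref{le:null}, $b$ lifts up to homotopy to a point $b_i \in B_i(c)$ whose two
copies define a $\cK$-null map into $(B_i \sqcup_A B_i)(c)$.
In particular, every map $B_i \to B$ under $A$ sends $b_i$ into the component of $b$.
That component is therefore determined by the equivalence class under $A$ of the pair
$(B_i, b_i)$.
As $B_i$ is $\kappa$-compact, these classes lie in a set that does not depend on $B$.

\emph{Base points.}
For $X$ in $\cP_{A/}$, let $\Lambda X$ be the pushout of
$A \leftarrow S^1 \times A \to S^1 \times X$.
A map $\Lambda X \to C$ consists of a map $A \to C$ and a free loop in
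$\Map_{A/}(X,C)$.
So for $b \in B(c)$, the loop $S^1 \times \{b\} \to (\Lambda B)(c)$ is $\cK$-null.
The functor $\Lambda$ preserves directed colimits.
By Lemma~\ref{le:null}, there are a stage $Y = B_i$ and a point $y \in Y(c)$, lying
over the component of $b$, with the following property:
\begin{itemize}
\item[$(*)$] For every $C$ in $\cK$ under $A$, evaluation at $y$ sends every loop in
  $\Map_{A/}(Y,C)$ to a null-homotopic loop in $C(c)$.
\end{itemize}
We use $y$ as the base point of $X(c)$ for every presheaf $X$ under $Y$.

\emph{Homotopy groups.}
Let $m \geq 1$ and $\gamma \in \pi_m(B(c),y)$.
Write $\gamma_1$ and $\gamma_2$ for its two images in $\pi_m((B \sqcup_Y B)(c), y)$.
We claim that $\gamma_1 \gamma_2^{-1}$ is $\cK$-null.

A map from $B \sqcup_Y B$ to an object $C$ of $\cK$ consists of a map $A \to C$, two
points $f$ and $g$ of $\Map_{A/}(B,C)$, and a path $H$ from $f|_Y$ to $g|_Y$ in
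$\Map_{A/}(Y,C)$.
Since $A \to B$ is an epimorphism, there is a path $G$ from $f$ to $g$ in
$\Map_{A/}(B,C)$.
Change of base point along $G(y)$ takes $f_*\gamma$ to $g_*\gamma$.
By $(*)$, the paths $G(y)$ and $H(y)$ are homotopic relative to their endpoints.
So change of base point along $H(y)$ also takes $f_*\gamma$ to $g_*\gamma$.
This says that $\gamma_1$ and $\gamma_2$ have the same image in $C(c)$, proving the
claim.

We have $B \sqcup_Y B \simeq \colim_{j \geq i} B_j \sqcup_Y B_j$.
By Lemma~\ref{le:null}, $\gamma$ lifts to a class $\gamma' \in \pi_m(B_j(c),y)$ for
which $\gamma'_1 (\gamma'_2)^{-1}$ is $\cK$-null in $B_j \sqcup_Y B_j$.
Hence every map $B_j \to B$ under $Y$ sends $\gamma'$ to $\gamma$.
So $\gamma$ is determined by the equivalence class under $Y$ of the pair
$(B_j, \gamma')$.
This bounds the cardinality of $\pi_m(B(c),y)$ in terms of $\kappa$, $m$, $c$, $Y$ and
$y$.
Since $Y$ is $\kappa$-compact, there is only a set of possibilities for these data up to
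equivalence, and the supremum of the bounds is independent of $B$.
\end{proof}

\begin{cor}\label{co:infty}
Every accessible $\infty$-category is co-wellpowered if and only if there is a proper
class of almost strongly compact cardinals.
\end{cor}

\begin{proof}
Every accessible $\infty$-category has the form $\Ind_\lambda(\cC)$, so one direction
follows from Theorem~\ref{th:infty}.
The nerve of an accessible category is an accessible $\infty$-category with the same
epimorphisms, so the other follows from Theorem~\ref{th:global}.
\end{proof}

\section{Comparison with earlier work}\label{se:pastwork}

\subsection{The localization}

Christensen's theorem~\cite[Section~3]{Chr} is stated in homotopy type theory and
produces reflective subuniverses of $n$-types.
Proposition~\ref{pr:localization} is an external form of its case $n = 0$.
At that level the construction is classical, and the local presheaves are the
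epireflective hull of $\cK$.
Section~\ref{se:infty} parallels~\cite{Chr} in taking quotients of higher homotopy groups
and in deducing smallness from the smallness of all homotopy groups.

The closest precedent for the first claim of Corollary~\ref{co:nonaccessible} concerns
the reflection of abelian groups onto subgroups of products of copies of $\mathbb{Z}$.
Its relationship with $\omega_1$-strong compactness is studied in~\cite{EA,BM}, and the
ultraproduct argument in Proposition~\ref{pr:accessible} is of the kind used there.

\subsection{The upper bound}

Makkai and Par\'e also used strongly compact cardinals to prove that the powerful image
of an accessible functor is accessible~\cite[Section~5.5]{MP}.
Brooke-Taylor and Rosick\'y~\cite{BR} showed that almost strongly compact cardinals are
enough for that theorem.
In view of their work, the sufficiency of these cardinals for ordinary categories
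should be regarded as essentially known.
Section~\ref{se:smallness} gives a direct proof with the precise hypothesis needed for
Theorem~\ref{th:local}.
I know of no earlier version of Theorem~\ref{th:infty}.

\subsection{The lower bound}

Boney and Unger~\cite{BU} proved that the accessibility of all powerful images, and the
tameness of all abstract elementary classes, are each equivalent to a proper class of
almost strongly compact cardinals.
Theorem~\ref{th:global} adds co-wellpoweredness to that list.
It needs a different kind of example, since a large epimorphic image must be rigid at
every one of its elements, including those introduced to enforce rigidity.

The last part of the proof of Proposition~\ref{pr:rigid} borrows from the theory of
elementary embeddings.
Combining agreement on almost all ordinals of cofinality $\omega$ with a partition into
stationary sets goes back to Woodin's proof of Kunen's inconsistency
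theorem~\cite[Section~23]{Kan}.
Goldberg~\cite{Gol} uses arguments of this type to compare two embeddings with the same
target.
What is added here is the tower of cardinals, which turns such a comparison into an
epimorphism, and its formulation in a finitely accessible category.

Finally, the new lower bound is much stronger than a proper class of measurable
cardinals.
If a regular cardinal $\theta$ carries a uniform $\omega_1$-complete ultrafilter, then
the usual ultrapower argument shows that every stationary subset of $E_\theta$
reflects.
For $\theta = \nu^+$, this is incompatible with Jensen's principle $\square_\nu$.
That principle holds for all $\nu$ in the canonical inner models with a proper class of
measurable cardinals, or of Woodin cardinals~\cite{SZ}.
So $\Ind(\cC_\omega)$ fails to be co-wellpowered in those models.

\end{document}
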